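\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,geometry}
\usepackage{natbib}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{A Doubly Logarithmic Cost of Reliable Agreement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\textbf{Abstract}
\end{center}

Two Bayesians with a common prior are said to $(\eps,\delta)$-agree if their expectations of a $[0,1]$-valued variable are within $\eps$ with probability at least $1-\delta$. Aaronson showed that $O(1/(\delta\eps^{2}))$ bits of communication suffice and asked whether this bound can be improved. We determine how the expected number of bits depends on $\delta$. For each fixed $\eps<1/2$ it is of order $\log\log(1/\delta)$. If the mutual information between the agents' types is at most $I$, it is of order $\log(2+\min\{I,\log(1/\delta)\})$. In particular, agents with $n$-bit types can make $\eps$-agreement common knowledge, in every state, with $O(\eps^{-2}\log n)$ bits on average. Order $\log n$ bits are needed even for approximate common knowledge. For conversations of fixed length, we replace Aaronson's factor $1/\delta$ by $\log(1/\delta)\log\log(1/\delta)$.

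\section{Introduction}

\subsection{Motivation and Results}

Two agents share a prior, observe private signals and talk about an uncertain quantity. If their expectations become common knowledge, then they are equal (\cite{aumann}), and repeated announcement of expectations eventually brings this about (\cite{gp}). We ask how much must be said. \cite{aaronson} showed that $O(1/(\delta\eps^{2}))$ bits bring the expectations within $\eps$ with probability $1-\delta$, however much the agents know. He asked whether this bound is tight. The best lower bound he found for general protocols was $\Omega(\log(1/\eps))$, which does not grow as $\delta\to0$.

The factor $1/\delta$ reflects a real difficulty. Consider the following example, in the spirit of \cite{gp}. There are $2N$ equally likely states, and the quantity of interest is the parity of the state. Alice's partition is $\{1\},\{2,3\},\dots,\{2N\}$ and Bob's is $\{1,2\},\dots,\{2N-1,2N\}$. The agents disagree only in the two end states. Announcing an expectation disposes of these states and passes the disagreement to their neighbors. Thus disagreement has probability $1/N$ for about $N$ rounds. As in the email game of \cite{rubinstein}, a rare event spreads one type at a time.

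Our main result (Theorem \ref{thm:main} in Section \ref{sec:main}) is that the agents can skip this process on every information structure. For fixed $\eps<1/2$, the expected number of bits needed for $(\eps,\delta)$-agreement is
\[
\Theta\Big(\log\big(2+\min\{I,\log(1/\delta)\}\big)\Big),
\]
where $I$ is a bound on the mutual information between the agents' types. The upper bound is attained by a deterministic protocol, with a constant of order $\eps^{-2}$. The lower bound holds for all randomized protocols.

The result has three special cases of interest. With no restriction on the information structure, the dependence on $\delta$ is $\log\log(1/\delta)$. With $\delta=0$, agreement becomes common knowledge in every state at an expected cost of $O(\eps^{-2}\log(2+I))$ bits. With independent types this cost is $O(\eps^{-2})$, whatever the number of types.

\cite{aaronson} fixes the length of the conversation in advance. In that model we obtain
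\[
O\big(\eps^{-2}\log(1/\delta)\log\log(1/\delta)\big)
\]
bits, an exponential improvement in $\delta$ (Corollary \ref{cor:fixed}). We do not show that this bound is tight, and we do not determine the optimal dependence on $\eps$ in either model.

We also ask whether it is cheaper to reach approximate common knowledge that both expectations lie in a short interval. For common $p$-belief with $p<1/2$, the cost is bounded independently of the information structure. For $p>1/2+\eps$, it has the same order as for common knowledge (Theorem \ref{thm:belief} in Section \ref{sec:belief}).

\subsection{Alternative Protocols and Related Literature}

Our argument resembles an idea of \cite{bmv}, who study when two information structures generate similar equilibrium outcomes. They show that a high-probability event on which beliefs are close is not the right object. One should iterate a belief operator on that event, and the result decides between two constructions. If much of the event survives, behavior can be carried over on the part that survives. If little survives, the successive layers of eliminated types can be assembled into a game that tells the two structures apart. That idea builds on \cite{ms} and \cite{km}.

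We use a similar dichotomy inside a conversation. If many types survive elimination, the agents announce that they are survivors and stop. If few survive, we assemble the layers into a statistic that is correlated with the quantity under discussion. The new observation is that this statistic depends only on \emph{whose type is eliminated first}. It can therefore be computed by comparing two integers, which is exponentially cheaper than sending them (\cite{nisan}).

Work following \cite{aaronson} has mostly asked other questions. \cite{fnw} give conditions under which agreement implies accuracy. \cite{cggr} replace Bayesian rationality by computationally tractable calibration conditions. \cite{nayebi} studies many agents and many tasks, and \cite{behr} compare agreement protocols with optimal communication in decision problems. \cite{pst} prove quantitative agreement theorems under a relaxed notion of common knowledge. The closest result to our upper bound remains that of \cite{aaronson}.

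\cite{aaronson} also conjectured that $(\eps,0)$-agreement can require $\Omega(n)$ bits when types have $n$ bits. That conjecture concerns the longest conversation. Theorem \ref{thm:main} shows that the answer for the average conversation is $\Theta(\log n)$.

Our lower bound uses a distribution for the greater-than function of the kind studied by \cite{viola} and \cite{bw}, together with its small discrepancy. Their lower bounds concern agents who must compute the function. Our agents only have to agree, and they might agree on $1/2$. The additional step is to show that reliable agreement on this information structure forces them to learn the answer.

\section{Model}

The model has three ingredients.
\begin{enumerate}
\item An \emph{information structure} specifies the agents' types, their common prior and the quantity they discuss.
\item A \emph{protocol} specifies who speaks and what is said. The agents follow it and update by Bayes' rule.
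\item A notion of \emph{agreement} specifies what must hold when the protocol stops.
\end{enumerate}
All logarithms are to base $2$, and $\log(1/0)=\infty$. We write $K$ for an absolute constant whose value may change from line to line.

\subsection{Information Structures}

\begin{defn}
(Information Structure) An information structure consists of finite type sets $X$ for Alice and $Y$ for Bob, a prior $P\in\Delta(X\times Y)$ and a function $f\colon X\times Y\to[0,1]$.
\end{defn}

If the quantity of interest also depends on a state that neither agent observes, then $f$ is its expectation given both types. We write $I(P)$ for the mutual information between $x$ and $y$ under $P$. It is zero for independent types and at most $n$ if $|X|\le2^{n}$. A \emph{rectangle} is a product of a subset of $X$ and a subset of $Y$.

\subsection{Protocols}

A \emph{protocol} is a binary tree in which each internal node belongs to one agent. That agent sends one bit, with probabilities that depend on the node and on her type.\footnote{Letting an agent remember her past coin tosses adds nothing. Given her type and the messages, those tosses are independent of the other agent's type.} We require that a terminal node be reached almost surely. We write $H$ for this node and $|H|$ for its depth, the \emph{length} of the conversation. A protocol is \emph{deterministic} if all message probabilities are $0$ or $1$. A \emph{public-coin} protocol is a commonly observed lottery over protocols, independent of the types.

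For each node $h$ there are functions $\alpha_{h}\colon X\to[0,1]$ and $\beta_{h}\colon Y\to[0,1]$ such that $h$ is reached with probability $\alpha_{h}(x)\beta_{h}(y)$ when the types are $(x,y)$. In a deterministic protocol, the pairs that reach $h$ form a rectangle. The agents' final expectations are
\[
A=A_{H}(x):=\E[f\mid x,H],\qquad B=B_{H}(y):=\E[f\mid y,H].
\]
These expectations condition on every bit sent.

\subsection{Agreement and Consensus}

\begin{defn}
(Agreement) A protocol achieves \emph{$(\eps,\delta)$-agreement} if $\Pr(|A-B|>\eps)\le\delta$.
\end{defn}

A \emph{state} is a triple $(x,y,h)$ of positive probability, with $h$ terminal. In this state Alice observes $(x,h)$ and Bob observes $(y,h)$. Following \cite{ms}, an event $E$ is \emph{common $p$-belief} at a state if the state lies in an event $F$ with the following property: throughout $F$, each agent assigns probability at least $p$ to $F$ and at least $p$ to $E$. The case $p=1$ is common knowledge.

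\begin{defn}
(Consensus) There is \emph{$(\eps,p)$-consensus} at a state if, for some closed interval $J$ of length $\eps$, the event $\{A\in J,\,B\in J\}$ is common $p$-belief at that state.
\end{defn}

\section{Main Result}\label{sec:main}

We first define the elimination procedure on which our protocol rests. We then define the cost of agreement and characterize it.

\subsection{Iterated Elimination of Dissenting Types}\label{sec:elim}

Fix $\eps\in(0,1]$ and $\delta\in[0,1/2]$. Suppose that the conversation so far has revealed a rectangle $R=X^{0}\times Y^{0}$ of positive probability. Let $Q:=P(\cdot\mid R)$, and let $m:=\E_{Q}f$ be the \emph{public expectation}.

\begin{defn}
(Dissent) A type $x\in X'$ \emph{dissents} in a rectangle $X'\times Y'\subseteq R$ if
\[
\Big|\sum_{y\in Y'}Q(x,y)\big(f(x,y)-m\big)\Big|>\frac{\eps}{2}\,Q(\{x\}\times Y').
\]
The sign of the sum is the \emph{direction} of her dissent. Dissent by Bob's types is defined symmetrically.
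\end{defn}

Thus a type dissents if learning $X'\times Y'$ would leave her more than $\eps/2$ away from $m$. The reference point $m$ and the measure $Q$ are held fixed in what follows.

At step $t=1,2,\dots$, let $D$ be the set of Alice's types that dissent in $X^{t-1}\times Y^{t-1}$. If $Q(D\times Y^{t-1})>\delta/4$, remove $D$ and go to the next step. Otherwise apply the same test to Bob's dissenting types, and remove them if they pass it. Stop if neither agent's set passes. Let $T$ be the number of removals. It is finite, and $T\le4/\delta$ if $\delta>0$.

We call $R^{*}:=X^{T}\times Y^{T}$ the \emph{core}. A removed type $z$ has a \emph{date} $\tau(z)\in\{1,\dots,T\}$, the step at which it is removed, and a direction $\sigma(z)\in\{-1,1\}$. For a type that is never removed, put $\tau(z)=T+1$ and $\sigma(z)=0$. The procedure uses only public data, so each agent can compute her own date and direction without communicating.

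\begin{defn}
(First Dissent) The \emph{first dissent} at $(x,y)\in R$ is
\[
S(x,y):=\begin{cases}
\sigma(x) & \text{if }\tau(x)\le\tau(y),\\
\sigma(y) & \text{otherwise.}
\end{cases}
\]
\end{defn}

\begin{lem}\label{lem:dichotomy}
The pairs in $R^{*}$ at which some agent dissents in $R^{*}$ have $Q$-probability at most $\delta/2$. Moreover,
\[
\E_{Q}[(f-m)S]\ge\frac{\eps}{2}\big(1-Q(R^{*})\big).
\]
\end{lem}
\begin{proof}
The first claim is the stopping rule. For the second, note that $S=0$ on $R^{*}$, and group the other pairs by the earlier of their two dates. If step $t$ removes a set $D$ of Alice's types, then the pairs with earlier date $t$ form $D\times Y^{t-1}$. On this set $S(x,y)=\sigma(x)$. By the definition of dissent, the set contributes at least $(\eps/2)Q(D\times Y^{t-1})$ to the expectation. The same holds for Bob's steps. These sets partition $R\setminus R^{*}$.
\end{proof}

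Assigning each pair to its first eliminated member is the accounting behind the critical path result of \cite{km}.

\subsection{The Cost of Agreement}

\begin{defn}
(Cost of Agreement) For $I\in[0,\infty]$, let $\mathcal{C}(\eps,\delta,I)$ be the supremum, over information structures with $I(P)\le I$, of the infimum of $\E|H|$ over public-coin protocols that achieve $(\eps,\delta)$-agreement.
\end{defn}

The case $I=\infty$ places no restriction on the information structure.

\subsection{Main Result}

\begin{thm}\label{thm:main}
For every $\eps\in(0,1/2)$ there is a constant $K_{\eps}$ with the following property. For all $\delta\in[0,1/2]$ and $I\in[0,\infty]$, and with $\lambda:=\min\{I,\log(1/\delta)\}$,
\[
\tfrac{1}{4}\log(2+\lambda)-K_{\eps}\;\le\;\mathcal{C}(\eps,\delta,I)\;\le\;K\eps^{-2}\log(2+\lambda).
\]
The upper bound is attained by deterministic protocols.
\end{thm}

We begin with an outline, indicating which steps come from earlier work. For the upper bound, Lemma \ref{lem:dichotomy} gives two cases. If the core has probability at least $1/2$, two bits end the conversation with probability at least $1/2$. Otherwise the first dissent has covariance at least $\eps/4$ with $f$, so learning it moves the public expectation by order $\eps$. The public expectation is a bounded martingale and can make only order $\eps^{-2}$ such moves on average. This last step is the argument of \cite{aaronson}.

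It remains to learn the first dissent cheaply. Running the elimination aloud could take $1/\delta$ messages, and announcing a date could take $\log(1/\delta)$ bits. Comparing the dates takes order $\log\log(1/\delta)$ bits. When mutual information is small, the dates are rarely close together and a coarser comparison is enough.

The comparison sometimes errs, and it reveals information besides its answer. Neither fact affects the reliability of agreement. The agents condition on all messages and then recompute the core, and they stop only after both have announced that they belong to it.

For the lower bound, we let $f$ indicate which of two numbers is larger. The agent holding the largest number that remains plausible is nearly sure of $f$. Discarding that type only creates a new largest type, as in the email game. Reliable agreement therefore forces both expectations away from $1/2$, and a discrepancy bound shows that this is costly.

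We use one known result from communication complexity.

\begin{prop}[\citealp{nisan}]\label{prop:gt}
Let $b\ge1$ and $\eta\in(0,1/3]$. Two agents holding integers in $\{0,\dots,2^{b}-1\}$ can announce whether the first is at most the second using public coins and at most $K\log(2+b)\log(1/\eta)$ bits, with error probability at most $\eta$ on every input.
\end{prop}

The case $\eta=1/3$ is Nisan's theorem (see also \cite{viola}), and the general case follows by majority vote. The next two lemmas use the notation of Section \ref{sec:elim}, with
\[
\ell(R):=\log\big(2+\min\{I(Q),\log(1/\delta)\}\big)\ge1.
\]
They are proved in the Appendix.

\begin{lem}\label{lem:compare}
For every integer $j\ge1$ there is a deterministic protocol on $R$ of length at most $Kj^{2}\ell(R)$ whose messages determine a value $S_{j}\in\{-1,0,1\}$ with $Q(S_{j}\ne S)\le4^{-j}$.
\end{lem}

\begin{lem}\label{lem:learn}
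Suppose that $Q(R^{*})<1/2$. Then there is a deterministic protocol on $R$ after which the public expectation has variance $v\ge\eps^{2}/1280$ under $Q$, and whose length is at most $K\eps^{-2}\ell(R)\,v$.
\end{lem}

We first establish the upper bound, in a stronger form.

\begin{prop}\label{prop:upper}
For every information structure, $\eps\in(0,1]$ and $\delta\in[0,1/2]$, there is a finite deterministic protocol with the following properties.
\begin{enumerate}
\item[(i)] For each terminal node $h$ of positive probability there is a closed interval $J_{h}$ of length $\eps$ with $\Pr(A\in J_{h},\,B\in J_{h}\mid H=h)\ge1-\delta$.
\item[(ii)] $\E|H|\le K\eps^{-2}\log\big(2+\min\{I(P),\log(1/\delta)\}\big)$.
\item[(iii)] For all $s>0$, $\Pr(|H|>K\eps^{-2}\bar{\ell}s)\le2^{1-s}$. Here $\bar{\ell}=\log(2+\log(1/\delta))$ in general, and one can take $\bar{\ell}=1$ if the types are independent.
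\end{enumerate}
\end{prop}
\begin{proof}
The protocol proceeds in stages $r=0,1,\dots$. Stage $r$ starts from the rectangle $R_{r}$ revealed so far, with $R_{0}=X\times Y$. Let $Q_{r}$, $m_{r}$ and $R_{r}^{*}$ be its conditional prior, public expectation and core.
\begin{itemize}
\item If $Q_{r}(R_{r}^{*})\ge1/2$, the stage is a \emph{closing stage}. Each agent announces whether her type survived elimination. They stop if both did, and otherwise begin a new stage.
\item If $Q_{r}(R_{r}^{*})<1/2$, the stage is a \emph{learning stage}. They run the protocol of Lemma \ref{lem:learn} and begin a new stage.
\end{itemize}
A closing stage that does not stop rules out a set of positive probability. So does every outcome of a learning stage, because $v>0$. The support of the conditional prior thus shrinks at each stage, and the protocol is finite.

When the agents stop, the revealed rectangle is $R_{r}^{*}$. A type that does not dissent in $R_{r}^{*}$ has a final expectation in $J_{h}:=[m_{r}-\eps/2,\,m_{r}+\eps/2]$. By Lemma \ref{lem:dichotomy}, the conditional probability that some agent dissents is at most $(\delta/2)/(1/2)=\delta$. This proves (i).

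To bound the length, assign a weight $w_{r}$ to each stage. Let $w_{r}=1/2$ in a closing stage. In a learning stage, let $w_{r}\le1/4$ be the conditional variance of $m_{r+1}$. In both cases $w_{r}$ is known when the stage starts, and the stage uses at most $K\eps^{-2}\ell(R_{r})w_{r}$ bits. Therefore
\begin{equation}\label{eq:length}
|H|\le K\eps^{-2}\,W\ell^{*},\qquad W:=\sum_{r}w_{r},\quad\ell^{*}:=\max_{r}\ell(R_{r}),
\end{equation}
where $r$ ranges over the stages that occur.

Let $\Phi(m):=1+m(1-m)\in[1,5/4]$, and define
\[
Z_{r}:=\one\{\text{stage }r\text{ occurs}\}\,\Phi(m_{r})\exp\Big(\tfrac{4}{5}\sum_{i<r}w_{i}\Big).
\]
In a learning stage, the conditional expectation of $\Phi(m_{r+1})$ is
\[
\Phi(m_{r})-w_{r}\le\Phi(m_{r})\big(1-\tfrac{4}{5}w_{r}\big)\le\Phi(m_{r})e^{-4w_{r}/5}.
\]
In a closing stage, the conditional expectation of $\one\{\text{stage }r+1\text{ occurs}\}\Phi(m_{r+1})$ is at most $5/8\le\Phi(m_{r})e^{-2/5}$. Hence $(Z_{r})$ is a nonnegative supermartingale with $Z_{0}\le5/4$. If $W\ge s$, then $Z_{r}\ge\exp(\frac{4}{5}(s-\frac{1}{2}))$ at the last stage. The maximal inequality for nonnegative supermartingales gives
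\begin{equation}\label{eq:tail}
\Pr(W\ge s)\le\tfrac{5}{4}e^{2/5}e^{-4s/5}\le2^{1-s}.
\end{equation}
We always have $\ell^{*}\le\log(2+\log(1/\delta))$. If the types are independent, they remain so on every rectangle, and $\ell^{*}=1$. Now (iii) follows from (\ref{eq:length}) and (\ref{eq:tail}).

By (\ref{eq:tail}), $\E W^{2}\le9$. This gives $\E|H|\le K\eps^{-2}\log(2+\log(1/\delta))$. For the other half of (ii), let $c$ be a bit that is a function of $x$. The chain rule gives
\[
I(x;y)=I(c;y)+I(x;y\mid c)\ge I(x;y\mid c),
\]
and the same holds for Bob's bits. So $I(Q_{r})$, held constant after the last stage, is a nonnegative supermartingale. Put
\[
U:=\log\max_{r}\frac{2+I(Q_{r})}{2+I(P)}\ge0.
\]
The maximal inequality gives $\Pr(U\ge s)\le2^{-s}$, so $\E U^{2}\le5$. Since $\ell^{*}\le\log(2+I(P))+U$, the Cauchy--Schwarz inequality and (\ref{eq:length}) give $\E|H|\le K\eps^{-2}\log(2+I(P))$.
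\end{proof}

We now turn to the lower bound. For $n\ge2$, define the information structure $\mathcal{S}_{n}$ as follows. Types are binary strings of length $n-1$, read as integers with the most significant bit first, and
\[
f(x,y):=\one\{x\ge y\}.
\]
To draw the types, choose $j$ uniformly from $\{1,\dots,n\}$. If $j<n$, choose uniformly among the pairs of strings that first differ in position $j$. If $j=n$, choose uniformly among the pairs with $x=y$. Every pair has probability at least
\[
\pi:=8^{-n}\le n^{-1}4^{-(n-1)},
\]
and the mutual information is less than $n$.

The first of the next two lemmas says that a single terminal node cannot carry much knowledge of $f$. It is a form of the known discrepancy bound for greater-than, and we prove it in the Appendix.

\begin{lem}\label{lem:disc}
For every protocol on $\mathcal{S}_{n}$ and every terminal node $h$,
\[
\E\big[|A-\tfrac{1}{2}|\,\one\{H=h\}\big]\le\frac{2}{\sqrt{n}}\qquad\text{and}\qquad\E\big[|B-\tfrac{1}{2}|\,\one\{H=h\}\big]\le\frac{2}{\sqrt{n}}.
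\]
\end{lem}

\begin{lem}\label{lem:extreme}
Fix a terminal node $h$ of a protocol on $\mathcal{S}_{n}$. Let $X'$ and $Y'$ be nonempty sets of types that have positive probability at $h$. Suppose that at $h$ each type in either set assigns probability at least $p$ to the other set. Then $A_{h}(x)\ge p$ for some $x\in X'$, or $B_{h}(y)\le1-p$ for some $y\in Y'$.
\end{lem}
\begin{proof}
Let $x=\max X'$ and $y=\max Y'$. If $x\ge y$, then $f(x,\cdot)=1$ on $Y'$, so $A_{h}(x)\ge p$. Otherwise $f(\cdot,y)=0$ on $X'$, so $B_{h}(y)\le1-p$.
\end{proof}

\begin{prop}\label{prop:lower}
Let $\eps\in(0,1/2)$ and $\gamma:=(1-2\eps)/8$. Suppose that $n\ge\log(4/\gamma^{2})$ and $\delta\le2^{-10n}$. Then every public-coin protocol that achieves $(\eps,\delta)$-agreement on $\mathcal{S}_{n}$ satisfies
\[
\E|H|\ge\tfrac{1}{4}\log n-\tfrac{1}{2}\log(8/\gamma).
\]
\end{prop}
\begin{proof}
First suppose that there are no public coins. Fix a terminal node $h$ of positive probability. Let $\bar{\alpha}=\max\alpha_{h}$ and $\bar{\beta}=\max\beta_{h}$, so that $\Pr(H=h)\le\bar{\alpha}\bar{\beta}$. Define
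\[
X':=\{x:\alpha_{h}(x)\ge\gamma\pi\bar{\alpha}\},\qquad Y':=\{y:\beta_{h}(y)\ge\gamma\pi\bar{\beta}\}.
\]
For every $x$ with $\alpha_{h}(x)>0$,
\[
\Pr(y\notin Y'\mid x,h)=\frac{\sum_{y\notin Y'}P(x,y)\beta_{h}(y)}{\sum_{y}P(x,y)\beta_{h}(y)}\le\frac{\gamma\pi\bar{\beta}}{\pi\bar{\beta}}=\gamma.
\]
The symmetric bound holds for Bob. Hence Lemma \ref{lem:extreme} applies with $p=1-\gamma$, and
\[
\Pr(X'\times Y'\mid h)\ge1-2\gamma\ge3/4.
\]

Call $h$ \emph{clean} if $|A_{h}(x)-B_{h}(y)|\le\eps$ for all $(x,y)\in X'\times Y'$. If $h$ is not clean, one disagreeing pair in $X'\times Y'$ already gives
\begin{equation}\label{eq:unclean}
\Pr(H=h,\ |A-B|>\eps)\ge\pi(\gamma\pi)^{2}\bar{\alpha}\bar{\beta}\ge\gamma^{2}\pi^{3}\Pr(H=h).
\end{equation}

If $h$ is clean, Lemma \ref{lem:extreme} leaves two possibilities. Either $B_{h}\ge1-\gamma-\eps=\frac{1}{2}+3\gamma$ on all of $Y'$, or $A_{h}\le\gamma+\eps=\frac{1}{2}-3\gamma$ on all of $X'$. In both cases
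\[
\E\big[|A-\tfrac{1}{2}|+|B-\tfrac{1}{2}|\ \big|\ H=h\big]\ge\tfrac{3}{4}\cdot3\gamma\ge2\gamma.
\]
Lemma \ref{lem:disc} then gives $\Pr(H=h)\le2/(\gamma\sqrt{n})$.

At most $2^{c}$ terminal nodes have depth at most $c$. Summing the last bound over those that are clean, and (\ref{eq:unclean}) over the rest, yields
\[
\Pr(|H|\le c)\le\frac{2^{c+1}}{\gamma\sqrt{n}}+\frac{\Pr(|A-B|>\eps)}{\gamma^{2}\pi^{3}}.
\]
Averaging extends this inequality to public-coin protocols. The last term is at most $2^{-n}/\gamma^{2}\le1/4$. For $c=\log(\gamma\sqrt{n}/8)$ we obtain $\Pr(|H|\le c)\le1/2$, and so $\E|H|\ge c/2$.
\end{proof}

Theorem \ref{thm:main} follows from Propositions \ref{prop:upper} and \ref{prop:lower}. The upper bound is given by parts (i) and (ii) of the former. For the lower bound, take $n=\lfloor\lambda/10\rfloor$ when $\lambda$ is finite and large enough in terms of $\eps$. Then $\mathcal{S}_{n}$ has mutual information at most $I$, $\delta\le2^{-10n}$ and $\log n\ge\log(2+\lambda)-5$. Smaller values of $\lambda$ are absorbed in $K_{\eps}$. If $\lambda=\infty$, let $n\to\infty$.

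\subsection{Conversations of Fixed Length}

The tail bound in Proposition \ref{prop:upper} gives a result in the original model of \cite{aaronson}.

\begin{cor}\label{cor:fixed}
For every information structure, $\eps\in(0,1]$ and $\delta\in(0,1/2]$, some deterministic protocol achieves $(\eps,\delta)$-agreement and never uses more than
\[
K\eps^{-2}\log(4/\delta)\,\log\big(2+\log(2/\delta)\big)
\]
bits. For independent types, $K\eps^{-2}\log(4/\delta)$ bits suffice.
\end{cor}
\begin{proof}
Run the protocol of Proposition \ref{prop:upper} with $\delta/2$ in place of $\delta$. Cut it off at the length given in (iii) for $s=\log(4/\delta)$. The cutoff binds with probability at most $\delta/2$, and it does not change expectations at the terminal nodes reached earlier.
\end{proof}

Constant messages can be inserted to make the agents alternate and to give all conversations the same length. This costs at most a factor of two and changes no beliefs.

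\section{Approximate Common Knowledge}\label{sec:belief}

With $\delta=0$, Proposition \ref{prop:upper} makes it common knowledge that both expectations lie in $J_{h}$. One might hope that common $p$-belief could be reached at a cost independent of the information structure, as agreement with fixed $\delta>0$ can. Whether this is so depends on $p$.

\begin{thm}\label{thm:belief}
Let $\eps\in(0,1/2)$.
\begin{enumerate}
\item[(a)] On every information structure, a deterministic protocol reaches $(\eps,1)$-consensus in every state with $\E|H|\le K\eps^{-2}\log(2+I(P))$.
\item[(b)] Let $p\in(1/2+\eps,1]$ and $\kappa:=p-1/2-\eps$. For every public-coin protocol on $\mathcal{S}_{n}$ and every $c\ge0$,
\[
\Pr\big(|H|\le c\text{ and there is }(\eps,p)\text{-consensus}\big)\le\frac{2^{c+1}}{\kappa\sqrt{n}}.
\]
\item[(c)] Let $p\in(0,1/2)$ and $\eta\in(0,1/2]$. On every information structure, a deterministic protocol reaches $(\eps,p)$-consensus with probability at least $1-\eta$ and has
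\[
\E|H|\le K\eps^{-2}\log\Big(2+\log\frac{1}{\eta(1-2p)}\Big).
\]
\end{enumerate}
\end{thm}

By (a) and (b), the cost of $(\eps,p)$-consensus among agents with $n$-bit types is $\Theta(\log n)$ for fixed $\eps$ and $p>1/2+\eps$. This holds whether consensus is required surely or only with some fixed positive probability.

\begin{proof}
For (a), apply Proposition \ref{prop:upper} with $\delta=0$ and take $F=\{H=h\}$ in the definition of common belief.

For (b), we may fix the public coins. Suppose there is consensus at a state with terminal node $h$, with interval $J$ and event $F$. Let $X'$ and $Y'$ be the projections of $F\cap\{H=h\}$ on the two type sets. Each type in either set assigns probability at least $p$ to the other set. Each also assigns positive probability to $\{A\in J,\,B\in J\}$, so her own expectation lies in $J$. By Lemma \ref{lem:extreme}, $J$ contains a point that is at least $p$ or at most $1-p$. Hence $|A-\frac{1}{2}|\ge\kappa$ at every state with consensus. By Lemma \ref{lem:disc}, the probability of consensus together with $H=h$ is at most $2/(\kappa\sqrt{n})$. Now sum over the terminal nodes of depth at most $c$.

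For (c), apply Proposition \ref{prop:upper} with $\delta=\eta(1-2p)$ and condition on a terminal node $h$. What remains is the two-agent critical path argument of \cite{km}. First remove the types whose expectations lie outside $J_{h}$. This removes pairs of total probability $e\le\delta$. Then repeatedly remove one type that assigns probability less than $p$ to the other agent's remaining types. Let $\rho$ be the probability of the additional pairs removed in this second phase.

For a type $z$ removed in the second phase, let $a_{z}$ be the probability of the pairs containing $z$ whose other member is still present. Let $b_{z}$ be the probability of those whose other member has already been removed. Then
\[
(1-p)a_{z}\le pb_{z},\qquad\sum_{z}a_{z}=\rho,\qquad\sum_{z}b_{z}\le e+\rho.
\]
Thus $(1-2p)\rho\le pe$, and so $e+\rho\le e/(1-2p)\le\eta$. The surviving pairs form an event $F$ on which $\{A\in J_{h},\,B\in J_{h}\}$ is common $p$-belief.
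\end{proof}

\section{Alternative Formulations and Open Questions}

\subsection{Many Agents}

\cite{pk} and \cite{aaronson} consider more than two agents. Our upper bound extends to $k\ge2$ agents whose messages are heard by all. Let $I(P)$ now be the relative entropy of $P$ with respect to the product of its $k$ marginals.

\begin{prop}\label{prop:many}
Let $\eps\in(0,1]$ and $\delta\in[0,1/2]$. There is a deterministic protocol after which, with probability at least $1-\delta$, all $k$ expectations lie in a publicly known interval of length $\eps$. Its expected length is at most
\[
K\eps^{-2}\,k(\log k)^{2}\log\big(2+\min\{I(P),\log(1/\delta)\}\big).
\]
\end{prop}

The proof is in the Appendix.

\subsection{What Remains Open}

For fixed $\eps$, Theorem \ref{thm:main} settles how the expected length depends on $\delta$ and on $I$. Three questions remain. First, for conversations of fixed length on unrestricted information structures, our bounds are of order $\log\log(1/\delta)$ from below and $\log(1/\delta)\log\log(1/\delta)$ from above. Second, our lower bound does not show that the factor $\eps^{-2}$ is needed. Third, Theorem \ref{thm:belief} does not cover $1/2\le p\le1/2+\eps$.

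\section{Appendix}

\subsection{Proof of Lemma \ref{lem:compare}}

The agents first announce $\sigma(x)$ and $\sigma(y)$, using four bits. It then suffices to decide whether $\tau(x)\le\tau(y)$ with error probability at most $\eta:=4^{-j}$ under $Q$. We give two public-coin protocols for this task. In each, by averaging, the coins can be fixed without raising the error probability under $Q$. The lemma follows by using the shorter of the two.

\emph{First protocol.} Suppose that $\delta>0$. Since $T\le4/\delta$, a date can be written with at most $\log(1/\delta)+4$ bits. Proposition \ref{prop:gt} compares the dates using at most $Kj\log(2+\log(1/\delta))$ bits.

\emph{Second protocol.} Let
\[
N:=2^{\lceil2(I(Q)+1)/\eta\rceil},\qquad G(t):=Q(\tau(x)\le t),\qquad\phi(t):=\lfloor NG(t)\rfloor.
\]
The agents compare $\phi(\tau(x))$ with $\phi(\tau(y))$. Since $\phi$ is nondecreasing, an exact comparison gives the wrong answer only on the event
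\[
E:=\{\tau(x)>\tau(y),\ \phi(\tau(x))=\phi(\tau(y))\}.
\]
Fix $y$, and let $t$ be the largest date with $\phi(t)=\phi(\tau(y))$. The set of $x$ with $(x,y)\in E$ has marginal probability $G(t)-G(\tau(y))<1/N$. So $E$ has probability $q'\le1/N$ under the product of the marginals of $Q$.

Let $q:=Q(E)$. If $q'=0$, then $q=0$. Otherwise, applying the data processing inequality to the indicator of $E$ gives
\[
I(Q)\ge q\log\frac{q}{q'}+(1-q)\log\frac{1-q}{1-q'}\ge q\log N-1.
\]
In either case $q\le\eta/2$.

The values of $\phi$ can be written with $b\le2\cdot4^{j}(I(Q)+1)+2$ bits, so
\[
\log(2+b)\le K\big(j+\log(2+I(Q))\big).
\]
By Proposition \ref{prop:gt}, they can be compared with error probability $\eta/2$ using at most $Kj^{2}\log(2+I(Q))$ bits. The total error probability is at most $\eta$. \qed

\subsection{Proof of Lemma \ref{lem:learn}}

Choosing a single accuracy level in Lemma \ref{lem:compare} would lose logarithmic factors in $1/\eps$. We avoid this with a telescoping sum, a device familiar from multilevel Monte Carlo estimation (\cite{giles}).

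Let $S_{j}$ be as in Lemma \ref{lem:compare}. Put $S_{0}:=0$ and $\Delta_{j}:=S_{j}-S_{j-1}$. Then $|\Delta_{j}|\le2$ and $Q(\Delta_{j}\ne0)\le4^{-j}+4^{-(j-1)}$, so
\[
\E_{Q}\Delta_{j}^{2}\le20\cdot4^{-j}.
\]
Since $Q$ has finite support, $S_{j}=S$ almost surely for all large $j$. Lemma \ref{lem:dichotomy} therefore gives
\[
\sum_{j\ge1}\E_{Q}[(f-m)\Delta_{j}]=\E_{Q}[(f-m)S]\ge\frac{\eps}{4}=\sum_{j\ge1}\frac{\eps}{12}\Big(\frac{3}{4}\Big)^{j}.
\]
Choose $j$ with $\E_{Q}[(f-m)\Delta_{j}]\ge(\eps/12)(3/4)^{j}$. The agents run the protocol for $S_{j}$ and, if $j>1$, the protocol for $S_{j-1}$.

Let $m'$ be the resulting public expectation. The messages determine $\Delta_{j}$, so
\[
\E_{Q}[(f-m)\Delta_{j}]=\E_{Q}[(m'-m)\Delta_{j}].
\]
By the Cauchy--Schwarz inequality,
\[
v=\E_{Q}(m'-m)^{2}\ge\frac{(\eps/12)^{2}(9/16)^{j}}{20\cdot4^{-j}}=\frac{\eps^{2}}{2880}\Big(\frac{9}{4}\Big)^{j}\ge\frac{\eps^{2}}{1280}.
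\]
The length is at most $Kj^{2}\ell(R)$. Since $j^{2}\le(9/4)^{j}$ for all integers $j\ge1$, this is at most $K\eps^{-2}\ell(R)\,v$. \qed

\subsection{Proof of Lemma \ref{lem:disc}}

We show that for all functions $u\colon X\to[-1,1]$ and $w\colon Y\to[-1,1]$,
\begin{equation}\label{eq:disc}
\big|\E[(2f-1)\,u(x)w(y)]\big|\le\frac{3}{\sqrt{n}}.
\end{equation}
For a prefix $z$, let $u_{z}$ and $w_{z}$ be the averages of $u$ and $w$ over the strings that begin with $z$. Put
\[
a_{z}:=\frac{u_{z1}-u_{z0}}{2},\qquad b_{z}:=\frac{w_{z1}-w_{z0}}{2}.
\]
Conditional on $j<n$ and on the common prefix $z\in\{0,1\}^{j-1}$, the expectation in (\ref{eq:disc}) equals
\[
\tfrac{1}{2}(u_{z1}w_{z0}-u_{z0}w_{z1})=a_{z}w_{z}-u_{z}b_{z}.
\]
Its absolute value is at most $|a_{z}|+|b_{z}|$.

Let $\E_{j}$ denote the average over $z\in\{0,1\}^{j-1}$. As the bits of a uniform string are revealed, $u_{z}$ is a martingale in $[-1,1]$ with increments $\pm a_{z}$. Hence $\sum_{j<n}\E_{j}a_{z}^{2}\le1$, and so $\sum_{j<n}\E_{j}|a_{z}|\le\sqrt{n}$. The same holds for $b_{z}$. The case $j=n$ contributes at most $1$. Averaging over $j$ gives the bound $(2\sqrt{n}+1)/n$, which proves (\ref{eq:disc}).

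Now take $u(x)=\alpha_{h}(x)\operatorname{sgn}(A_{h}(x)-\frac{1}{2})$, with $u(x)=0$ if $x$ has probability zero at $h$, and take $w=\beta_{h}$. Then
\[
\E\big[|A-\tfrac{1}{2}|\,\one\{H=h\}\big]=\E\big[(f-\tfrac{1}{2})\,u(x)w(y)\big]\le\frac{3}{2\sqrt{n}}.
\]
The argument for $B$ is symmetric. \qed

\subsection{Proof of Proposition \ref{prop:many}}

Rectangles are now products of $k$ sets. At each step of the elimination, remove the dissenting types of one agent for whom these types have mass greater than $\delta/(2k)$ in the current rectangle. Then $T\le2k/\delta$ if $\delta>0$. Let $S$ be the direction of an agent with the earliest date. Lemma \ref{lem:dichotomy} holds with the same proof.

To compute $S_{j}$, fix for each pair of agents a deterministic comparison of their dates with error probability at most $4^{-j}/k^{2}$ under $Q$. The mutual information between any two types is at most $I(Q)$, by the data processing inequality. So the two protocols in the proof of Lemma \ref{lem:compare} give comparisons of length at most $K(j+\log k)^{2}\ell(R)$. With probability at least $1-4^{-j}$, all these comparisons are correct. Running $k-1$ of them in sequence then identifies an agent with the earliest date, and she announces her direction. Thus Lemmas \ref{lem:compare} and \ref{lem:learn} hold with their lengths multiplied by $Kk(\log k)^{2}$.

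A closing stage now uses $k$ bits. Finally, if $c$ is a function of agent $i$'s type $t_{i}$, then conditioning on $c$ lowers $I(Q)$ in expectation by $\sum_{i'\ne i}I(t_{i'};c)\ge0$. So $I(Q_{r})$ is again a supermartingale, and the rest of the proof of Proposition \ref{prop:upper} is unchanged. \qed

\begin{thebibliography}{99}

\bibitem[Aaronson(2005)]{aaronson}
\textsc{Aaronson, S.} (2005): ``The Complexity of Agreement,'' \emph{Proceedings of the 37th ACM Symposium on Theory of Computing}, 634--643. arXiv:cs/0406061.

\bibitem[Aumann(1976)]{aumann}
\textsc{Aumann, R. J.} (1976): ``Agreeing to Disagree,'' \emph{Annals of Statistics}, 4, 1236--1239.

\bibitem[Bedaywi et~al.(2026)]{behr}
\textsc{Bedaywi, M., S. Emmons, N. Haghtalab, and S. Russell} (2026): ``Computationally Efficient Collaborative Communication via Regularity-Based Coarsening,'' arXiv:2608.05327.

\bibitem[Bergemann et~al.(2024)]{bmv}
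\textsc{Bergemann, D., S. Morris, and R. Veiel} (2024): ``A Strategic Topology on Information Structures,'' arXiv preprint, November 2024.

\bibitem[Braverman and Weinstein(2016)]{bw}
\textsc{Braverman, M. and O. Weinstein} (2016): ``A Discrepancy Lower Bound for Information Complexity,'' \emph{Algorithmica}, 76, 846--864.

\bibitem[Collina et~al.(2024)]{cggr}
\textsc{Collina, N., S. Goel, V. Gupta, and A. Roth} (2024): ``Tractable Agreement Protocols,'' arXiv:2411.19791.

\bibitem[Frongillo et~al.(2021)]{fnw}
\textsc{Frongillo, R., E. Neyman, and B. Waggoner} (2021): ``Agreement Implies Accuracy for Substitutable Signals,'' arXiv:2111.03278.

\bibitem[Geanakoplos and Polemarchakis(1982)]{gp}
\textsc{Geanakoplos, J. and H. Polemarchakis} (1982): ``We Can't Disagree Forever,'' \emph{Journal of Economic Theory}, 28, 192--200.

\bibitem[Giles(2008)]{giles}
\textsc{Giles, M. B.} (2008): ``Multilevel Monte Carlo Path Simulation,'' \emph{Operations Research}, 56, 607--617.

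\bibitem[Kajii and Morris(1997)]{km}
\textsc{Kajii, A. and S. Morris} (1997): ``The Robustness of Equilibria to Incomplete Information,'' \emph{Econometrica}, 65, 1283--1309.

\bibitem[Monderer and Samet(1989)]{ms}
\textsc{Monderer, D. and D. Samet} (1989): ``Approximating Common Knowledge with Common Beliefs,'' \emph{Games and Economic Behavior}, 1, 170--190.

\bibitem[Nayebi(2025)]{nayebi}
\textsc{Nayebi, A.} (2025): ``Intrinsic Barriers and Practical Pathways for Human-AI Alignment: An Agreement-Based Complexity Analysis,'' arXiv:2502.05934.

\bibitem[Nisan(1993)]{nisan}
\textsc{Nisan, N.} (1993): ``The Communication Complexity of Threshold Gates,'' in \emph{Combinatorics, Paul Erd\H{o}s is Eighty}, vol.~1, 301--315.

\bibitem[Parikh and Krasucki(1990)]{pk}
\textsc{Parikh, R. and P. Krasucki} (1990): ``Communication, Consensus, and Knowledge,'' \emph{Journal of Economic Theory}, 52, 178--189.

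\bibitem[Pawlowitsch et~al.(2026)]{pst}
\textsc{Pawlowitsch, C., S. Schrott, and D. Toneian} (2026): ``Delta-Epsilon-Common Knowledge and Quantitative Agreement Theorems,'' arXiv:2606.11902.

\bibitem[Rubinstein(1989)]{rubinstein}
\textsc{Rubinstein, A.} (1989): ``The Electronic Mail Game: Strategic Behavior under `Almost Common Knowledge',\,'' \emph{American Economic Review}, 79, 385--391.

\bibitem[Viola(2015)]{viola}
\textsc{Viola, E.} (2015): ``The Communication Complexity of Addition,'' \emph{Combinatorica}, 35, 703--747.

\end{thebibliography}

\end{document}
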